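# Comment on the Shape Dependence of the Free Energy of Dipolar Fluids

Claude

*Autonomous unpublished manuscript*

Widom and Zhang [1] objected to a calculation by Groh and Dietrich [2] in which the phase diagram of a dipolar fluid varies with the aspect ratio of its container. They argued that in zero field the magnetization arranges itself to remove this dependence, and that Ewald summation with a conducting exterior gives the true bulk free energy. Griffiths [3] had proven shape independence for lattices. Banerjee, Griffiths and Widom [4] later proved it for fluids. Recently Jiang et al. [5] treated lattice dipoles in an applied field and also identified the periodic limit. These theorems show that a remainder is small compared with the volume, without saying how small.

We show that in zero field the remainder is at most the surface area times a logarithm, at every temperature and chemical potential. For Ewald summation it is of surface order. An example shows that the logarithm cannot be removed in general. To our knowledge no rate was previously known at general density.

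Such a bound should not be taken for granted. Griffiths' reversal argument bounds the free energy of a cube from below, but gives no rate from above. In the continuum theory of uniaxial ferromagnets, a sample of size $L$ has excess energy of order $L^{7/3}$ [6]. Coulomb gases do obey surface-order estimates, proven by screening the field in a boundary layer [7]. A dipolar medium, however, may carry macroscopic flux, which a thin layer cannot absorb. We close this flux by folding an arbitrary equilibrium state along mirror planes, so that no knowledge of the phases is needed.

We first fix the model. A particle $\xi=(x,\mu)$ has a position and a moment of fixed length. Choose a smooth radial $\chi\ge0$ of integral one, supported in $|x|\le1/4$. Put $m(y)=\sum_i\mu_i\chi(y-x_i)$, and let $P$ be the orthogonal projection of $L^2$ onto gradient fields. Including the chemical potential $\lambda$, the energy is

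$$H=U+\tfrac12\|Pm\|^2-\lambda N,\qquad U=\sum_{i<j}v(\xi_i,\xi_j).\tag{1}$$

By Newton's theorem, the field term is a constant per particle plus a pair interaction equal to that of point dipoles, in Heaviside units, at distances $r\ge1/2$. We absorb the constant into $\lambda$ and the difference at shorter distances into $v$. Thus (1) describes point dipoles exactly.

Unit cubes $Q$ are those of the grid $\mathbb Z^3$, and $n_Q$ counts the particles in $Q$. The one-particle measure $\nu$ gives mass one to each unit cube and none to its faces. Let $\Gamma$ be the group generated by integer translations and the 48 signed permutation matrices, with moments transforming as axial vectors. We assume that $\nu$ and $v$ are invariant under $\Gamma$ and under reversal of all moments. We also assume, for some $s>4$ and $r_0\ge2$, that

$$U\ge c\sum_Qn_Q^2-CN,\qquad v\ge-C(1+r)^{-s},\qquad v\le0\ \text{ for } r\ge r_0.\tag{2}$$

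This covers dipolar hard spheres, truncated soft spheres, the Stockmayer fluid and simple cubic lattice gases. For the soft cores, $v$ is bounded below by a potential of Lennard-Jones type, for which the first inequality is standard [8].

Let $\Pi_\Omega$ be the Poisson process of intensity $\nu$ in a container $\Omega$. By the Gibbs variational principle, the grand potential is

$$G(\Omega)=-T\log\int e^{-H/T}d\Pi_\Omega=\min\{\langle H\rangle+TD\},\tag{3}$$

where $D$ is the entropy of a trial state relative to $\Pi_\Omega$. This normalization adds $T\nu(\Omega)$ to the customary one. Leaving part of a container empty costs $T$ times its $\nu$-measure.

On a torus of integer side $M$ we sum $U$ over periodic images, let $P$ project onto gradients of periodic functions, and add $|\sum_i\mu_i|^2/[2(2\epsilon+1)M^3]$. This is the Ewald energy with exterior dielectric constant $\epsilon$ [9]. Call its grand potential $G_\epsilon(M)$.

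Constants $c,C>0$ depend only on the model and on upper bounds for $T$ and $|\lambda|$. The estimates therefore pass to $T=0$, where $G$ is the ground state energy.

**Theorem.** *There is a function $g(T,\lambda)$ with the following properties.*

*(a) For every $M$ and every $0\le\epsilon\le\infty$,*
$$|G_\epsilon(M)-gM^3|\le CM^2.$$

*(b) For every convex container with surface area $\mathcal A$ and inradius $R\ge2$,*
$$\big|G(\Omega)-g|\Omega|\big|\le C\mathcal A\log R,$$
*with $C$ independent of the shape. For the dilates $L\Omega_0$, $L\ge2$, of any bounded Lipschitz domain, the error is at most $C(\Omega_0)L^2\log L$.*

*(c) There is a model satisfying our assumptions for which, at $T=0$ and for all large integers $L$,*
$$G([0,L]^3)-gL^3\ge cL^2\log L.$$

For the spheroids of [2], part (b) puts $G/|\Omega|$ within $C(\log R)/R$ of $g$, where $R$ is the shortest semiaxis. This holds uniformly in the aspect ratio.

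All our upper bounds use one *reference state*: the Gibbs state on the torus of side $M$ with $\epsilon=\infty$, extended periodically. It is invariant under integer translations. Write $h=Pm$ and $B=m-h$, so that $B$ is smooth and divergence free. The empty configuration gives $G_\infty(M)\le TM^3$. The first inequality in (2) passes to the torus on applying it to many periods. Together these give

$$\langle n_Q^2\rangle+\Big\langle\int_Q(|h|^2+|B|^2)\Big\rangle\le C,\qquad |\langle U\rangle|+TD\le CM^3.\tag{4}$$

Mirror images of one configuration carry matching fluxes, but copying a configuration loses entropy of volume order. We shall instead draw each piece afresh, subject to matching the flux near its boundary. The first lemma reduces this constraint to a list of integers. It combines a standard type of finite element interpolation [10] with rounding.

**Lemma 1.** *To each smooth divergence-free field $B$ on $\mathbb R^3$ one can assign measurably a field $a$, and an integer $\sigma_p$ for each face $p$ of the grid, such that*

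$$B=W\sigma+\operatorname{curl}a,\qquad |\sigma_p|+\|a\|_{L^2(Q)}\le C\big(1+\|B\|_{L^2(Q^*)}\big).\tag{5}$$

*Here $p$ is any face of $Q$, and $Q^*$ is a neighborhood of $Q$ of fixed size. The field $W\sigma$ is divergence free, and on each cube it depends linearly on the six values of $\sigma$ on that cube's faces.*

*Proof.* For a function $u$ of one variable, let $\mathsf Su$ be the piecewise linear interpolant with value $\int_j^{j+1}u$ at each integer $j$. Let $\mathsf Ru$ equal $\int_j^{j+1}dt\int_t^{t+1}u$ on $(j,j+1)$. Let $\mathsf Ku$ be $1-\mathsf S$ applied to any primitive of $u$. These operators are bounded on $L^2$, have finite range, and satisfy

$$\partial\mathsf S=\mathsf R\partial,\qquad\partial\mathsf K=1-\mathsf R,\qquad\mathsf K\partial=1-\mathsf S.$$

Applying them in $x_1$ and using $\operatorname{div}B=0$ gives

$$B=(\mathsf SB_1,\mathsf RB_2,\mathsf RB_3)+\operatorname{curl}(0,\mathsf KB_3,-\mathsf KB_2).$$

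The first term is divergence free. Treat it in the same way in $x_2$ and then in $x_3$. We obtain $B=W\beta+\operatorname{curl}a'$, with $\beta$ and $a'$ locally bounded by the $L^2$ norm of $B$. Here $W\beta$ is the field with flux $\beta_p$ through each face whose $j$th component, within each cube, is an affine function of $x_j$ alone.

The net flux out of every cube vanishes. Hence $\beta$ is the lattice curl of a real function $\alpha$ on edges, which we fix by an axial gauge. Let $\sigma$ be the lattice curl of $\lfloor\alpha\rfloor$. Then $|\beta-\sigma|\le2$ and $W(\beta-\sigma)=\operatorname{curl}a''$. In each cube, $a''_j$ is the bilinear interpolant of $\alpha-\lfloor\alpha\rfloor$ on the four edges in direction $j$, so $|a''_j|\le1$. Take $a=a'+a''$. ∎

A *fold* is a continuous map $\Phi:\mathbb R^3\to\mathbb R^3$ that agrees with an element of $\Gamma$ on each piece of a locally finite polyhedral partition. Interfaces between different elements are its *creases*. We use folds on two kinds of region $X$:

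- a finite union of unit cubes, with $|\Phi|\le2$ on those cubes of $X$ that touch $\partial X$;
- a torus whose periods are also periods of $\Phi$, with any value of $\epsilon$.

Call a cube of $X$ *good* if its surrounding $3\times3\times3$ block lies in $X$ and $\Phi$ is a single element of $\Gamma$ on that block. Let $b$ be the number of other, *bad*, cubes. The connected components of the union of good cubes are the *cells*. On a torus we form cells in the periodic extension and count one period.

**Lemma 2.** *If every cell fits in a grid-aligned cube of side $M$, then*

$$G(X)\le\frac{|X|}{M^3}G_\infty(M)+Cb.\tag{6}$$

*Proof.* On a cell $X_i$ the fold is one element $\gamma_i$. Let the *core* $Y_i$ consist of the cubes at distance at least $r_0$ from the complement of $X_i$, and call $X_i\setminus Y_i$ the *collar*. Each cube adjacent to a cell and outside it is bad. Hence all but $Cb$ cubes of $X$ lie in a core without touching its boundary, and the cores have total surface area at most $Cb$.

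Define the $i$th *label* of a reference configuration as the list of its integers $\sigma_p$ on all faces of the cubes in $\gamma_i(X_i\setminus Y_i)$. Draw $\omega^0$ from the reference state. Given $\omega^0$, draw independent configurations $\omega^i$ from the reference state conditioned on having the same $i$th label as $\omega^0$. Unconditionally, each $\omega^i$ has the reference law.

Our trial state fills $Y_i$ with the image under $\gamma_i^{-1}$ of the particles of $\omega^i$ in $\gamma_iY_i$. It leaves the rest of $X$ empty. We estimate the terms of (3) in turn.

First consider entropy. Order the cubes of the reference torus. The chain rule gives $D=\sum_QD_Q$, where $D_Q$ is the mean relative entropy of the content of $Q$ given all earlier cubes. Conditioning on fewer cubes can only lower this quantity. The restriction to a union $Y$ of distinct cubes therefore has $D(Y)\le\sum_{Q\subset Y}D_Q$. Averaging over translates gives

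$$D(Y)\le|Y|D/M^3,$$

a form of Shearer's inequality [11]. It applies to $\gamma_iY_i$ by the hypothesis on cell size.

Conditioning on a label raises the mean relative entropy by at most the Shannon entropy of the label. An integer random variable $\sigma$ has entropy at most $\langle\sigma^2\rangle+\log\sum_je^{-j^2}$. By (4) and (5), the entropies of all labels sum to at most $Cb$. Given $\omega^0$ the trial state is a product, and relative entropy is convex. Including the empty cubes, we obtain

$$D_{\rm trial}\le\sum_i|Y_i|\,D/M^3+Cb.\tag{7}$$

Next consider $U$. Distinct cores, including periodic images, are at least $r_0$ apart and so have nonpositive interaction. Within a reference configuration, assign half of each pair energy to each particle. A core then receives mean energy $|Y_i|\langle U\rangle/M^3$. Its internal energy is obtained by subtracting half its interaction with the outside. By (2), (4) and $s>4$, this adds on average at most

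$$C\sum_{z\in\mathbb Z^3}(1+|z|)^{-s}\,|Y_i\setminus(Y_i+z)|\le C\operatorname{area}(\partial Y_i),$$

since $|Y_i\setminus(Y_i+z)|\le|z|_1\operatorname{area}(\partial Y_i)$. The mean particle number in the core is exactly $|Y_i|\langle N\rangle/M^3$. Thus

$$\langle U-\lambda N\rangle_{\rm trial}\le\sum_i|Y_i|\,\langle U-\lambda N\rangle/M^3+Cb.\tag{8}$$

Finally consider the field. Let $\tilde m$ be the trial magnetization. By orthogonality, its field energy is at most $\frac12\|\tilde m-\tilde B\|^2$ for any divergence-free $\tilde B$. On a torus this bound includes the Ewald term for every $\epsilon\ge0$, provided $\tilde B$ has mean zero.

Superscripts will refer to the configurations $\omega^0$ and $\omega^i$. Where $\Phi(x)=Ox+z$, pull back potentials and fluxes by

$$\Phi^*A=O^{T}A\circ\Phi,\qquad\Phi^*B=(\det O)\,O^{T}B\circ\Phi.$$

For smooth $A$, continuity of $\Phi$ makes the tangential part of $\Phi^*A$ continuous across creases. Hence $\operatorname{curl}\Phi^*A=\Phi^*\operatorname{curl}A$ as distributions. Choose

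$$A^0(x)=\int_0^1t\,B^0(tx)\times x\,dt.$$

Then $\operatorname{curl}A^0=B^0$. Minkowski's inequality gives $\|A^0\|\le4\|B^0\|$ in $L^2$ of the ball $|x|\le2$.

Put $\eta_i=\min(1,\operatorname{dist}(x,X_i^c))$. Put $\zeta=\min(1,\operatorname{dist}_\infty(x,X^c))$, or $\zeta=1$ on a torus. Define

$$\tilde B=\operatorname{curl}(\zeta\,\Phi^*A^0)+\sum_i\Delta_i,\qquad\Delta_i=\eta_i\gamma_i^*(B^i-B^0)+\nabla\eta_i\times\gamma_i^*(a^i-a^0).$$

By (5),

$$\Delta_i=\eta_i\gamma_i^*W(\sigma^i-\sigma^0)+\operatorname{curl}\big[\eta_i\gamma_i^*(a^i-a^0)\big].$$

The labels agree, so $\gamma_i^*W(\sigma^i-\sigma^0)$ vanishes on the collar, which contains the support of $\nabla\eta_i$. Thus $\Delta_i$ is divergence free. Having compact support, it also has integral zero. It follows that $\tilde B$ is divergence free, and has mean zero on a torus.

On a core, $\tilde B=\gamma_i^*B^i$. On core cubes not touching its boundary we therefore have $\tilde m-\tilde B=\gamma_i^*h^i$, and the mean energy is exactly that of a reference cube.

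On each of the remaining $Cb$ cubes, $\langle\int_Q(|\tilde m|^2+|\tilde B|^2)\rangle\le C$. In cells this follows from (4) and (5). On a bad cube, $\Phi$ is 1-Lipschitz and so involves only boundedly many elements of $\Gamma$, and (4) applies again. The term containing $\nabla\zeta$ involves $A^0$ only on $|x|\le2$. Both fields vanish outside $X$.

Add this estimate to (8) and $T$ times (7). By (4), replacing the total core volume by $|X|$ costs at most $Cb$. This proves (6). ∎

Part (a) now follows. On a torus of side $M'$ use

$$\Phi(x)=(\phi(x_1),\phi(x_2),\phi(x_3)),\qquad\phi(t)=\operatorname{dist}\big(\operatorname{dist}(t,M'\mathbb Z),M\mathbb Z\big).$$

Its image lies in $[0,M/2]^3$, and $b\le CM'^2(1+M'/M)$. Hence for all $M$ and $M'$,

$$\frac{G_\epsilon(M')}{M'^3}\le\frac{G_\infty(M)}{M^3}+\frac CM+\frac C{M'}.$$

Taking $\epsilon=\infty$ and exchanging $M$ with $M'$ shows that $G_\infty(M)/M^3$ converges to a limit $g$, with error at most $C/M$. Letting $M\to\infty$ gives the upper bound for every $\epsilon$. The lower bound follows from $G_\epsilon\ge G_\infty$.

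A container requires a fold that becomes finer toward the wall. Dacorogna, Marcellini and Paolini [12] constructed piecewise isometries vanishing on the boundary of a cube, and refining closure domains are familiar in cubic ferromagnets [13]. We need a version for arbitrary regions, with a count of the creases.

For a bounded Borel set $\Omega$, let $\mathcal N(r)$ count the closed cubes of the grid $r\mathbb Z^3$ that meet $\partial\Omega$. Set

$$S_n=\sum_{k=0}^n4^k\mathcal N(2^k).$$

**Lemma 3.** *Let $X$ be the union of the unit cubes contained in $\Omega$. For every $n\ge1$ there is a fold with $|\Phi|\le2$ on the cubes touching $\partial X$ and $b\le C(S_n+2^{-n}|\Omega|)$.*

*Proof.* Let $\Lambda_\ell(t)=\operatorname{dist}(t,2\ell\mathbb Z)$. Let $\Theta_\ell(x)$ list $\Lambda_\ell(x_1),\Lambda_\ell(x_2),\Lambda_\ell(x_3)$ in increasing order. For integer $\ell$ this is a fold. Its creases lie in the planes

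$$x_i\in\ell\mathbb Z,\qquad x_i\pm x_j\in2\ell\mathbb Z.\tag{9}$$

Let $\ell=2d$ with $d$ an integer, and let $K$ be a union of closed cubes of the grid $2\ell\mathbb Z^3$. Put $t(x)=\operatorname{dist}_\infty(x,K)$ and $K^+=\{t\le2\ell\}$. We shall pass from $\Theta_d$ to $\Theta_\ell$ across the shell $K^+\setminus K$.

On the closure of this shell, $t$ is the distance from some coordinate $x_j$ to some multiple of $2\ell$. Thus $\Lambda_\ell(t)$ is one of the three numbers $\Lambda_\ell(x_j)$. Remove one copy of it and call the others $p\le q$. They are continuous, because $p+q$ and $p^2+q^2$ are. On each chamber of the planes (9), the map $x\mapsto(p,q,t)$ is an element of $\Gamma$.

For $t\ge0$ define the planar folding map

$$\tau(y,t)=(\tau_1,\tau_2)=\big(\operatorname{sgn}(y)\min(|y|,t),\ \max(|y|,t)\big).$$

It is continuous and piecewise a signed permutation. It is the identity for $t\ge|y|$, and $\tau(y,0)=(0,|y|)$.

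Put $y=p-d$ and $z=q-d$, both in $[-d,d]$, and set $(u,u')=\tau(z,|y|)$. Then $|u|$ and $u'$ are the smaller and larger of $|y|,|z|$. Define $\Psi$ on the shell in two layers.

- For $0\le t\le d$, let $\Psi=(\tau_2(u,t)-d,\ \tau_1(u,t),\ u')$.
- For $d\le t\le2\ell$, start from $(y,z,t-d)$. Apply $\tau$ to the first and third entries, and then to the second and third.

Both definitions give $(0,u,u')$ at $t=d$, so $\Psi$ is continuous. It is piecewise in $\Gamma$. On the two boundaries of the shell,

$$\begin{aligned}t=0:&\quad\Psi=(|u|-d,\,0,\,u'),&&\Theta_d=(0,\,d-u',\,d-|u|),\\ t=2\ell:&\quad\Psi=(p-d,\,q-d,\,3d),&&\Theta_\ell=(0,\,p,\,q).\end{aligned}$$

Hence $\Psi=\gamma'\Theta_d$ on the first and $\Psi=\gamma''\Theta_\ell$ on the second, for fixed $\gamma',\gamma''\in\Gamma$. Within each grid cube of side $2\ell$, the creases of $\Psi$ lie in boundedly many planes.

Now let $K_1$ be the union of the closed grid cubes of side 4 that meet the closure of $X^c$. Put $\Phi=\Theta_1$ there. This gives $|\Phi|\le\sqrt3$ on the cubes touching $\partial X$.

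For $k=1,\dots,n$, apply the construction with $\ell=2^k$ and $K=K_k$. Let $K_{k+1}$ be the union of the closed grid cubes of side $2^{k+2}$ meeting $K_k^+$, except that $K_{n+1}=\mathbb R^3$. If $\Phi=\gamma\Theta_d$ on $\partial K_k$, continue it by

$$\Phi=\gamma\gamma'^{-1}\Psi\ \text{ on }K_k^+\setminus K_k,\qquad\Phi=\gamma\gamma'^{-1}\gamma''\Theta_\ell\ \text{ on }K_{k+1}\setminus K_k^+.$$

The result is a fold. The part of $X$ in $K_1$ contains at most $C\mathcal N(1)$ unit cubes. For $k<n$, the region $K_{k+1}\setminus K_k$ lies within $C2^k$ of $\partial\Omega$. It is therefore covered by $C\mathcal N(2^k)$ cubes of side $2^{k+1}$, each accounting for at most $C4^k$ bad cubes. The last region is covered by $C(\mathcal N(2^n)+8^{-n}|\Omega|)$ cubes of side $2^{n+1}$. Summing proves the lemma. ∎

Apply Lemma 2 to this fold and let $M\to\infty$. Leaving $\Omega\setminus X$ empty costs at most $T\mathcal N(1)$. For every bounded Borel set we obtain

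$$G(\Omega)\le g|\Omega|+C\big(S_n+2^{-n}|\Omega|\big).\tag{10}$$

For the opposite bound we use Griffiths' argument [3,4]. Put independent Gibbs states in regions at mutual distance at least $r_0$. Reversal symmetry gives $\langle m\rangle=0$ in each, so their mean dipolar interaction vanishes. Their remaining interaction is nonpositive. Thus $G$ of the union is at most the sum of the separate values.

Apply the same trial state to $j^3$ cubes of integer side $L$, spaced by $L+\lceil r_0\rceil$ in a torus. The cross terms again vanish or are nonpositive. As $j\to\infty$, the periodic field energy of one cube tends to its free-space value, being a Riemann sum for it. The convergence is dominated by $\|m\|^2\le CN^2$. Therefore

$$G([0,L]^3)\ge gL^3-CL^2.\tag{11}$$

Let $V^*$ count the $z\in\mathbb Z^3$ with $\operatorname{dist}(\Omega,\Omega+z)<r_0$. Since $r_0\ge2$, we have $V^*\ge|\Omega|$. Inside $[0,L]^3$ choose a maximal family of integer translates of $\Omega$ at mutual distance at least $r_0$. As $L\to\infty$, their number $j$ is at least $(1-o(1))L^3/V^*$.

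Let $\Omega'$ be the part of the cube at distance at least $r_0$ from all these translates. The gaps have volume and $\nu$-measure at most $Cj\mathcal N(1)$. The sum $S_n$ for $\Omega'$ is at most $CjS_n+O_n(L^2)$. Subadditivity, (11), and (10) applied to $\Omega'$ give

$$gL^3\le jG(\Omega)+g(L^3-j|\Omega|)+CjS_n+C2^{-n}L^3+O_n(L^2).$$

Divide by $j$ and let $L\to\infty$. Together with (10), this yields the general estimate

$$\big|G(\Omega)-g|\Omega|\big|\le C\big(S_n+2^{-n}V^*\big).\tag{12}$$

For a dilated Lipschitz domain, $\mathcal N(r)\le C(L/r)^2$ for $r\le L$, and $V^*\le CL^3$. Take $2^n$ comparable to $L$.

For a convex body, $|\Omega|\le R\mathcal A$. The inner boundary layer of thickness $r$ has volume at most $r\mathcal A$. The outer layer lies in the dilate of $\Omega$ by $1+r/R$ about its incenter. Hence $\mathcal N(r)\le C\mathcal A/r^2$ for $r\le R$. The Rogers–Shephard inequality $|\Omega-\Omega|\le20|\Omega|$ [14] gives $V^*\le C|\Omega|$. Taking $2^n\le R<2^{n+1}$ completes the proof of (b).

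The estimate also limits the net moment $\mathbf M=\sum_i\mu_i$, and so makes quantitative the objection of [1] to uniform magnetization. Suppose the model is a fluid, invariant under all translations. Let $\Omega=L\Omega_0$, with $\Omega_0$ Lipschitz of unit diameter and $L\ge r_0$. Then in every phase

$$\langle|\mathbf M|\rangle/L^3\le C(\Omega_0)\sqrt{(\log L)/L}.\tag{13}$$

To see this, take two independent equilibrium samples and translate the second by $z$, with $|z|=3L$. Let $E(z)$ be their dipolar interaction. Reweight their joint law by $1-\operatorname{sgn}E$. By reversal symmetry this preserves their separate mean energies and raises the relative entropy by at most $\log2$. Thus

$$G(\Omega\cup(\Omega+z))\le2G(\Omega)-\langle|E(z)|\rangle+T\log2.$$

Applying (12) to both containers gives $\langle|E(z)|\rangle\le CL^2\log L$.

For fixed configurations, $E$ is harmonic in $|z|>2L$. Its spherical harmonic component of degree two is the interaction of two point dipoles $\mathbf M_1$ and $\mathbf M_2$. Projection onto that degree is bounded in $L^1$ of the sphere. The spherical average of $|E|$ is therefore at least $c|\mathbf M_1||\mathbf M_2|/L^3$. Taking expectations proves (13).

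Now consider (c). Let $\nu$ place mass $1/8$ on each moment in $\{\pm1\}^3$ at the center of each unit cube. Let $v$ forbid double occupancy, equal $-J\mu\cdot\mu'$ for nearest neighbors, and vanish otherwise. Set $\mu_x=0$ at empty sites, and write $\nabla$ for the forward lattice gradient. Then $U=\frac J2\|\nabla\mu\|^2-9JN$, and

$$\|Pm\|^2=\int_{[-\pi,\pi]^3}\frac{d\mathbf k}{(2\pi)^3}\left[\hat\chi(\mathbf k)^2\frac{|\mathbf k\cdot\hat\mu|^2}{|\mathbf k|^2}+\hat\mu^*\mathsf F(\mathbf k)\hat\mu\right].$$

The matrix $\mathsf F$ collects the contributions of nonzero reciprocal lattice vectors. It is smooth and even, so cubic symmetry gives $\mathsf F=f_0I+O(|\mathbf k|^2)$. Also $\hat\chi\ge\cos(\sqrt3\pi/4)>0$ in this zone.

Let $w$ be the orthogonal projection of $\mu$ onto lattice gradients. Since $e^{ik_j}-1=ik_j+O(|\mathbf k|^2)$, we have

$$|\hat w|\le C|\mathbf k\cdot\hat\mu|/|\mathbf k|+C|\mathbf k||\hat\mu|.$$

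Choose $J$ large and $\lambda=1-9J+\frac32f_0$. It follows that

$$H\ge-N+\|\nabla\mu\|^2+c\|w\|^2.\tag{14}$$

The same calculation on a torus with $\epsilon=\infty$ gives $H\ge-M^3$, with equality for a filled uniform state. Thus $g=-1$ at $T=0$. In the cube of side $L$, the excess energy $H+L^3$ controls the number of vacancies, $\|\nabla\mu\|^2$ and $\|w\|^2$. We may assume $\|w\|^2\le L^2\log L$, since otherwise (c) already holds.

Number the layers of sites by $x_3=0,\dots,L-1$. Fix a large integer $\kappa$, and take a power of two $r$ with

$$8\kappa^2\log L\le r\le L/\kappa.$$

The bottom face contains at least $L^2/(4\kappa^2r^2)$ disjoint squares of side $\kappa r$. Over each, consider the box $-r\le x_3\le2r$. At most $L^2(\log L)/r^3$ of these boxes have $\sum|w|^2>r^3$, so at least half do not.

In one of the latter boxes take $\varphi=\theta(x_1,x_2)\psi(x_3)$. Here $0\le\theta\le1$ vanishes near the edge of the square, equals one on its central half, and has gradient at most $C/(\kappa r)$. The function $\psi$ equals one on $[0,r]$ and falls linearly to zero at $-r$ and $2r$. By the definition of $w$,

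$$\Big|\sum\mu\cdot\nabla\varphi\Big|=\Big|\sum w\cdot\nabla\varphi\Big|\le r^{3/2}\cdot C\kappa r^{1/2}.$$

The horizontal derivatives contribute at most $C\kappa r^2$ to the left side. Because $\mu=0$ below the cube, the vertical derivative contributes exactly $-r^{-1}\sum\theta\mu_3$, summed over the slab $r\le x_3<2r$. The $\theta$-weighted mean $\bar\mu_3$ in this slab therefore satisfies $|\bar\mu_3|\le C/\kappa\le1/2$.

Every occupied site of the slab has $|\mu_3-\bar\mu_3|\ge1/2$. If at least half the sites are occupied, the lattice Poincaré inequality

$$\sum|\mu_3-\bar\mu_3|\le C_\kappa r\sum|\nabla\mu_3|$$

gives $\sum|\nabla\mu|^2\ge cr^2$ within the slab, since the differences are integers. Otherwise the slab has at least $cr^2$ vacancies.

Each $r$ thus contributes $cL^2$ to the excess energy. Slabs belonging to different $r$ are disjoint, and there are at least $c\log L$ admissible values. This proves (c).

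Our results concern classical permanent dipoles in zero field and the grand canonical ensemble. The qualitative theorem of [4] also covers fixed particle number, repulsive tails, polarizable particles and quantum mechanics, for which we claim no rate. The example shows that (b) is optimal for our class of models as a bound uniform in temperature. It also shows that free boundaries can converge more slowly than Ewald summation. Whether an isotropic fluid at fixed positive temperature ever requires the logarithm remains open.

**References**

[1] M. Widom and H. Zhang, Comment on "Long-Ranged Orientational Order in Dipolar Fluids", Phys. Rev. Lett. **74**, 2616 (1995).

[2] B. Groh and S. Dietrich, Phys. Rev. Lett. **72**, 2422 (1994).

[3] R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

[4] S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998); arXiv:cond-mat/0012280.

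[5] Y. Jiang, Z. Qiu, J. Liu, H. Hao and X.-Y. Zhang, arXiv:2612.10503 (2026).

[6] R. Choksi, R. V. Kohn and F. Otto, Commun. Math. Phys. **201**, 61 (1999).

[7] S. Armstrong and S. Serfaty, Ann. Probab. **49**, 46 (2021). Field energies with prescribed boundary flux were used earlier for thermodynamic limits by O. Penrose and E. R. Smith, Commun. Math. Phys. **26**, 53 (1972).

[8] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[9] S. W. de Leeuw, J. W. Perram and E. R. Smith, Proc. R. Soc. Lond. A **373**, 27 (1980).

[10] J.-C. Nédélec, Numer. Math. **35**, 315 (1980).

[11] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

[12] B. Dacorogna, P. Marcellini and E. Paolini, J. Funct. Anal. **255**, 3274 (2008); J. Math. Pures Appl. **90**, 66 (2008).

[13] A. Hubert and R. Schäfer, *Magnetic Domains* (Springer, Berlin, 1998).

[14] C. A. Rogers and G. C. Shephard, Arch. Math. **8**, 220 (1957).
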